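\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\rstr}{\mathbin{\llcorner}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\mass}{mass}
\DeclareMathOperator{\inter}{int}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{Cycles and fillings with exactly prescribed Gaussian image}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a measure on the Grassmannian of oriented $d$--planes with barycenter zero is exactly the weighted Gaussian image of a compactly supported rectifiable cycle, provided that no nonzero $d$--covector with a linear factor vanishes on its support. This extends the existence statement in Minkowski's theorem to cycles of any codimension. The condition is necessary for the conclusion, in its precise form, to persist under perturbation. We also construct exact fillings of the boundary of a cube, including multigraphs, whenever the measure does not charge the boundary of the convex cone that it generates. One atom on that boundary can make this impossible. Earlier results of Burago--Ivanov and De Rosa--Lei--Young gave approximate solutions. Finally, we obtain cycles of multiplicity one for centered measures of full support, and for all even measures on $2$--planes in $\R^4$ whose support spans $\bigwedge^2\R^4$.
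\end{abstract}

\maketitle

\section{Introduction}

The weighted Gaussian image of a surface records how its area is distributed among tangent planes. Let $1\le d<n$, and view the oriented Grassmannian $\G=\widetilde{\mathrm{Gr}}(d,n)$ as the set of unit simple vectors in $\bigwedge^d\R^n$. Let $T$ be a rectifiable $d$--current with orientation $\vec T$ and mass measure $\|T\|=\theta\cH^d\rstr E$. Here and below, masses are finite and multiplicities are real unless stated otherwise. The \emph{weighted Gaussian image} of $T$ is the measure
$$\gamma_T=\vec T_*\|T\|$$
on $\G$. It determines every translation-invariant anisotropic energy of $T$.

In this paper we ask which finite positive measures $\mu$ on $\G$ equal $\gamma_T$ for a current with given boundary. Stokes' theorem fixes the barycenter $b(\mu)=\int\omega\ud\mu(\omega)$. In particular, the Gaussian image of a cycle is \emph{centered}, that is, $b(\mu)=0$. When $d=n-1$, Minkowski's theorem \cite[Theorem 8.2.2]{Sch} says that every centered measure not concentrated on a hyperplane comes from the boundary of a convex body.

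In higher codimension, Burago and Ivanov \cite{BI} showed that the barycenter is the only obstruction to approximate solutions with real coefficients. De Rosa, Lei and Young gave a construction that also controls the position of the surface and produces multigraphs. To state their result, let $D=[0,1]^d\subset\R^d\subset\R^n$, with orientation $\omega_0$, let $\G^+=\{\omega\in\G:\langle\omega,\omega_0\rangle>0\}$, and let $p$ be the map forgetting orientation. We say that currents $\Sigma_i$ \emph{spread $\mu$ over} a $k$--dimensional unit cube $Y$ if $\supp\Sigma_i\to Y$ in the Hausdorff metric and their varifolds converge to $(\cH^k\rstr Y)\otimes p_*\mu$.

\begin{thm}[{\cite[Theorem 1.5]{DLY}}]\label{thm:DLY}
Let $\mu$ be a measure on $\G$. In each of the following cases there are currents $\Sigma_i$, of the kind indicated, with $\gamma_{\Sigma_i}\to\mu$ weakly.
\begin{itemize}
\item If $b(\mu)=0$: polyhedral cycles that spread $\mu$ over $[0,1]^n$.
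\item If $b(\mu)=\omega_0$: polyhedral fillings of $\partial[D]$ that spread $\mu$ over $D$.
\item If also $\supp\mu\subset\G^+$: fillings of $\partial[D]$ that spread $\mu$ over $D$ and are multiples of Lipschitz multigraphs.
\end{itemize}
\end{thm}

Le\'sniak \cite{Les} has applied this theorem to uniform ellipticity, and De Gennaro and De Rosa \cite{DGDR} have shown that the number of sheets in its last part cannot be bounded. We replace weak convergence by the equality $\gamma_{\Sigma_i}=\mu$, under hypotheses that we show cannot be omitted. A polyhedral chain has only finitely many tangent planes, so we must work with rectifiable currents. We call a current \emph{countably polyhedral} if it is a series $\sum a_j[\Delta_j]$ of oriented polytopes with $\sum|a_j|\cH^d(\Delta_j)<\infty$.

\subsection{Cycles with prescribed Gaussian image}
Let $W_\mu\subset\bigwedge^d\R^n$ be the linear span of $\supp\mu$.

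\begin{defn}
A measure $\mu$ is \emph{nondegenerate} if no nonzero $d$--covector of the form $\xi\wedge\alpha$, with $\xi\in(\R^n)^*$, vanishes on $\supp\mu$. A subspace $W\ne0$ of $\bigwedge^d\R^n$ has \emph{constant rank} if the contraction $\iota_\xi\colon W\to\bigwedge^{d-1}\R^n$ has the same rank for all $\xi\ne0$.
\end{defn}

If $W_\mu=\bigwedge^d\R^n$, then $\mu$ is nondegenerate. For $d=n-1$ the converse holds, and we recover Minkowski's condition. For $d=2$, nondegeneracy says that the projected area $\int|\langle\omega,\omega'\rangle|\ud\mu(\omega)$ is positive for every plane $\omega'$.

If $\mu$ is nondegenerate, the transpose $\alpha\mapsto(\xi\wedge\alpha)|_{W_\mu}$ of $\iota_\xi$ has rank $\binom{n-1}{d-1}$, so $W_\mu$ has constant rank. By unitary invariance, so do the spans of the Lagrangian planes and of the complex $k$--planes in $\mathbb C^N$.

\begin{thm}\label{thm:cycles}
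Let $\mu$ be centered. Suppose that $\mu$ is nondegenerate or, more generally, that $W_\mu$ has constant rank. Then there are rectifiable cycles $\Sigma_i$ that spread $\mu$ over $[0,1]^n$ and satisfy
$$\gamma_{\Sigma_i}=\mu\qquad\text{for every }i.$$
If $\mu$ is purely atomic, they can be taken countably polyhedral.
\end{thm}

Nondegeneracy describes precisely the interior of the set of measures that can be realized in this way.

\begin{thm}\label{thm:sharp}
Let $d\ge2$ and let $\mu$ be centered. The following are equivalent.
\begin{enumerate}
\item[(a)] $\mu$ is nondegenerate.
\item[(b)] Every centered $\nu$ in some weak neighborhood of $\mu$ is the Gaussian image of a rectifiable cycle, which can be taken countably polyhedral when $\nu$ is purely atomic.
\end{enumerate}
If $d=2$ or $d=n-1$, the equivalence also holds without the last clause of \textup{(b)}.
\end{thm}

For $2\le d\le n-2$, no condition on the support can characterize the individual Gaussian images of cycles. Remark~\ref{rem:support} gives two centered measures with the same finite support, only one of which is realizable.

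\subsection{Fillings and multigraphs}
Let $\cC_\mu$ be the closed convex cone generated by $\supp\mu$, and let $\partial\cC_\mu$ be its boundary in $\bigwedge^d\R^n$. A \emph{weighted Lipschitz multigraph} over $D$ is a rectifiable current oriented by $\G^+$ whose slices over almost all $x\in D$ are purely atomic probability measures, Lipschitz in $x$ for the $1$--Wasserstein distance. The multigraphs in Theorem~\ref{thm:DLY} correspond to weights in $Q^{-1}\Z$.

\begin{thm}\label{thm:fillings}
Suppose that $b(\mu)=\omega_0$ and
\begin{equation}\label{eq:H}
\mu(\partial\cC_\mu)=0.
\end{equation}
Then there are rectifiable currents $\Sigma_i$ that spread $\mu$ over $D$ and satisfy $\partial\Sigma_i=\partial[D]$ and $\gamma_{\Sigma_i}=\mu$ for every $i$. They are countably polyhedral if $\mu$ is purely atomic, and weighted Lipschitz multigraphs if $\supp\mu\subset\G^+$.
\end{thm}

Condition \eqref{eq:H} holds when $\cC_\mu=\bigwedge^d\R^n$. It also holds for every absolutely continuous measure, by Lemma~\ref{lem:bary}. In contrast with the case of cycles, it is not enough that the support spans.

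\begin{thm}\label{thm:atom}
Let $2\le d\le n-2$, and let $\mu$ be as in Theorem~\ref{thm:fillings}, with $\supp\mu\subset\G^+$. Arbitrarily close to $\mu$ in total variation there is a measure $\mu'$ with $b(\mu')=\omega_0$ that is not the Gaussian image of any rectifiable filling of $\partial[D]$. It is the sum of a measure equivalent to $\mu$ and one atom in $\G^+$.
\end{thm}

With no additional hypothesis, we obtain the following.

\begin{cor}\label{cor:TV}
If rectifiable currents and weighted multigraphs are allowed, all three parts of Theorem~\ref{thm:DLY} hold with $\gamma_{\Sigma_i}\to\mu$ in total variation.
\end{cor}

In \cite{DLY}, convergence in total variation is obtained for finite sums of atoms with rational slopes.

\subsection{Integer multiplicities}
Theorem~\ref{thm:cycles} is false for integral currents. The complex lines in $\mathbb C^2$ span a $4$--dimensional space, annihilated by the real and imaginary parts of $\mathrm dz_1\wedge\mathrm dz_2$ and by no nonzero simple covector. Five generic complex lines, suitably oriented, therefore carry a centered nondegenerate measure. By a theorem of Alexander \cite{Ale}, an integral cycle tangent to complex lines is a holomorphic chain, so it vanishes if it has compact support. Theorem~\ref{thm:cycles} nevertheless gives a compactly supported real cycle tangent to these five lines; compare \cite{TY}. Under stronger hypotheses, multiplicity one is possible.

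\begin{thm}\label{thm:integral}
Let $\mu$ be centered, and suppose that either
\begin{enumerate}
\item[(i)] $\supp\mu$ contains all coordinate $d$--planes of some basis of $\R^n$, with both orientations (for instance, $\supp\mu=\G$); or
\item[(ii)] $(d,n)=(2,4)$, $\supp\mu=-\supp\mu$, and $W_\mu=\bigwedge^2\R^4$.
\end{enumerate}
Then $\mu=\gamma_T$ for a compactly supported integral cycle $T$ of multiplicity one.
\end{thm}

\begin{remark}
Two questions remain open. We do not know whether Theorem~\ref{thm:integral} holds for every centered $\mu$ with $W_\mu=\bigwedge^d\R^n$. We also have no criterion that decides every degenerate measure, or every measure that violates \eqref{eq:H}.
\end{remark}

Our constructions repeatedly refill smaller and smaller errors. This scheme comes from Alberti's Lusin theorem for gradients \cite{Alb}; see \cite{AM} for flat chains and \cite{DMG} for other differential constraints. The additional task here is to use only the prescribed planes, each in exactly the prescribed amount. Theorem~\ref{thm:integral} borrows the use of laminations from convex integration, where Kirchheim and Preiss found Lipschitz maps with five gradients and no rank-one connections \cite{Kir}.

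\subsection*{Outline of paper}
Section~\ref{sec:prelim} contains notation and three lemmas. In Section~\ref{sec:construct} we prove Theorems~\ref{thm:cycles}, \ref{thm:fillings} and \ref{thm:integral} and Corollary~\ref{cor:TV}. Section~\ref{sec:obstruct} contains the obstructions behind Theorems~\ref{thm:sharp} and \ref{thm:atom}.

\section{Preliminaries}\label{sec:prelim}

Put $m=n-d$. We write $|\cdot|$ for Euclidean norms, total masses of measures, and volumes. A \emph{null set} is a Borel subset of $\R^n$ of Lebesgue measure zero. A current \emph{lies in} a set if its mass measure is concentrated there. For $X\in\R^{m\times d}$, let
$$J(X)=(e_1,Xe_1)\wedge\dots\wedge(e_d,Xe_d).$$
Up to sign, its coordinates are $1$ and the minors of $X$. The map $X\mapsto J(X)/|J(X)|$ parametrizes $\G^+$, and we call $X$ the \emph{slope} of the corresponding plane.

We regard a field $s\in L^1(\R^n;\bigwedge^d\R^n)$ as a $d$--current. If $S,S'$ have finite mass and $\partial S=\partial S'$, a cutoff argument gives
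\begin{equation}\label{eq:stokes}
S(\mathrm d\Phi)=S'(\mathrm d\Phi)
\end{equation}
for every smooth form $\Phi$ of at most linear growth with $\mathrm d\Phi$ bounded. In particular $S$ and $S'$ have the same integral in $\bigwedge^d\R^n$. The integral of a rectifiable current $T$ is $b(\gamma_T)$.

Two rectifiable sets have the same tangent planes almost everywhere on their intersection. Thus Gaussian images add along a series with summable masses, provided that the terms lie in disjoint sets or are all positively oriented with respect to one plane. Every rectifiable current lies in a null set, and by Fubini's theorem almost every translate of it lies outside a given null set $N$. For this reason our constructions will avoid an arbitrary null set. \emph{Whenever we add currents produced by them, we construct the terms in sequence, each avoiding the earlier ones.}

\begin{lemma}\label{lem:bary}
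Let $\mu\neq0$ be a measure on $\G$.
\begin{enumerate}
\item[(a)] There is a linear map $w\mapsto L_w$ from $W_\mu$ to $C(\G)$ with $b(L_w\mu)=w$.
\item[(b)] If $W_\mu=\bigwedge^d\R^n$, the set $Z_\mu=\{b(h\mu):0<\inf h\le\sup h<1\}$ is open, and $tZ_\mu$ increases to $\inter\cC_\mu$ as $t\to\infty$.
\item[(c)] Every Lebesgue density point of $\supp\mu$ in $\G$ belongs to $\inter\cC_\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
The operator $w\mapsto\int\langle w,\omega\rangle\omega\ud\mu$ is positive definite on $W_\mu$, which gives (a). By (a), $Z_\mu$ is open. The increasing union of the $tZ_\mu$ is an open convex cone in $\cC_\mu$ whose closure contains $\supp\mu$. This gives (b).

For (c), let $\omega\in\supp\mu\cap\partial\cC_\mu$, and rotate so that $\omega=\omega_0$. Some covector $\beta\ne0$ is nonnegative on $\cC_\mu$ and vanishes at $\omega_0$. The polynomial $\beta(J(X))$ is nonzero, vanishes at $0$, and is affine in each entry of $X$. Its lowest-order homogeneous part has mean zero on $[-1,1]^{m\times d}$, and so is negative on an open cone. Hence $\omega$ is not a density point.
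\end{proof}

\begin{lemma}\label{lem:cubes}
An integrable function $g\ge0$ on $\R^n$ that is continuous at almost every point equals almost everywhere a series $\sum a_j\one_{\Omega_j}$, where $a_j>0$ and the $\Omega_j\subset\{g>0\}$ are open cubes, as small as we wish.
\end{lemma}
\begin{proof}
On each open dyadic cube of generation $k$, let $g_k$ be the infimum of $g$. Then $g=g_{k_0}+\sum_{k\ge k_0}(g_{k+1}-g_k)$ almost everywhere.
\end{proof}

We measure errors by the cost of refilling them. For a bounded convex open set $\Omega$, a subspace $W\subset\bigwedge^d\R^n$ and a $d$--current $S$, define
\begin{align*}
\F^W_\Omega(S)&=\inf\{\|s\|_1:s\in L^1(\Omega;W),\ \partial s=\partial S\},\\
\F^\Z_\Omega(S)&=\inf\{\mass E:E\text{ is integer rectifiable and lies in }\Omega,\ \partial E=\partial S\}.
\end{align*}
Fields are extended by zero, and boundaries are taken in $\R^n$. Both costs are subadditive along weakly convergent series. Both are multiplied by $r^d$ when a homothety of ratio $r>0$ is applied to $S$ and $\Omega$.

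\begin{lemma}\label{lem:cont}
Let $S_j$ be currents supported in a fixed compact subset of $\Omega$, with $S_j\to0$ weakly and $\sup_j(\mass S_j+\mass\partial S_j)<\infty$.
\begin{enumerate}
\item[(a)] If the $S_j$ are integral, then $\F^\Z_\Omega(S_j)\to0$.
\item[(b)] If $W$ has constant rank and the $S_j$ are $W$--valued, then $\F^W_\Omega(S_j)\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from the compactness of integral currents in the integral flat norm \cite[4.2.17]{Fed}.

For (b) we use the polynomial formula for a pseudoinverse, as in Rai\c t\u a's construction of potentials \cite{Rai}. Let $A(\xi)=-\iota_\xi|_W$, so that $\partial S=A(\nabla)S$ for $W$--valued $S$. Let $k\ge1$ be its rank, let $H=A^*A$, and let $q_j(\xi)$ be the $j$th elementary symmetric function of the eigenvalues of $H(\xi)$. Then $q_j$ is a homogeneous polynomial of degree $2j$, and $q=q_k$ is positive for $\xi\ne0$. If $\lambda_1,\dots,\lambda_k$ are the nonzero eigenvalues, then $A\prod_i(\lambda_i-H)=0$. Expanding gives
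$$AMA=qA,\qquad M=\sum_{j=1}^k(-1)^{j-1}q_{k-j}H^{j-1}A^*.$$
Here $M(\xi)$ maps $\bigwedge^{d-1}\R^n$ into $W$ and is a homogeneous polynomial of degree $2k-1$.

The elliptic operator $q(\nabla)$ has a fundamental solution that is smooth away from $0$ and has locally integrable derivatives up to order $2k-1$; see \cite[Theorem 7.1.20]{Hor}. Cutting it off and rescaling, we obtain $\Phi_r$ supported in $B(0,r)$ with
$$q(\nabla)\Phi_r=\delta_0-\rho_r,\qquad\rho_r\in C_c^\infty(B(0,r)),\qquad\|M(\nabla)\Phi_r\|_1\le Cr.$$
For small $r$, the field $s_j=M(\nabla)\Phi_r*\partial S_j+\rho_r*S_j$ belongs to $L^1(\Omega;W)$, and
$$\partial s_j=q(\nabla)\Phi_r*\partial S_j+\rho_r*\partial S_j=\partial S_j.$$
For fixed $r$ we have $\|\rho_r*S_j\|_1\to0$. Hence $\limsup_j\F_\Omega^W(S_j)\le C'r$, and we let $r\to0$.
\end{proof}

\section{Constructing currents with exact Gaussian image}\label{sec:construct}

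Theorems~\ref{thm:cycles} and \ref{thm:fillings} will follow from two local statements.

\begin{prop}\label{prop:cycle}
If $\mu$ is centered and $W_\mu$ has constant rank, there is a rectifiable cycle $T$ lying in $(0,1)^n$ with $\gamma_T=\mu$. It is countably polyhedral if $\mu$ is purely atomic.
\end{prop}

\begin{prop}\label{prop:block}
Let $\mu\ne0$ satisfy \eqref{eq:H}. For every open cube $\Omega$ and null set $N$, there is a rectifiable current $T$ lying in $\Omega\setminus N$ with $\partial T=\partial(b(\mu)\one_\Omega)$ and $\gamma_T=|\Omega|\mu$. It is countably polyhedral if $\mu$ is purely atomic.
\end{prop}

\subsection{Constructing cycles}
We first change the tangent planes of a flat cube into any nearby distribution. The construction is modeled on Alberti's $BV$ functions with prescribed approximate gradient \cite{Alb}. In the next lemma, either $\F=\F^W$ with $W$ of constant rank, or $\F=\F^\Z$ and $W=\bigwedge^d\R^n$.

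\begin{lemma}\label{lem:tilt}
Let $\Delta$ be a unit $d$--cube centered at $0$ with orientation $\omega\in\G\cap W$, and let $B=B(0,n)$. For each $\epsilon>0$ there is $\delta>0$ with the following property. If $\sigma$ is a probability measure on $\G\cap W$ concentrated within $\delta$ of $\omega$, there is a rectifiable current $R$ of multiplicity one, lying in $B$, with
$$\gamma_R=\sigma,\qquad\F_B(R-[\Delta])<\epsilon.$$
\end{lemma}
If $\sigma=\delta_\omega$ we take $R=[\Delta]$. For $\F^\Z$, rotation invariance makes $\delta$ independent of $\Delta$.

\begin{proof}
Choose coordinates with $\Delta=(-\frac12,\frac12)^d$. Let $\mathcal K=\{X:|X|\le1,\ J(X)\in W\}$, and let $\Gamma_X$ be the current of the graph of $X$ over $\Delta$. By Lemma~\ref{lem:cont},
$$\eta(t)=\sup\{\F_B(\Gamma_X-\Gamma_{X'}):X,X'\in\mathcal K,\ |X-X'|\le t\}$$
tends to $0$ with $t$. Choose $t_0,t_1,\ldots>0$ with $\sum t_k\le1$ and $\sum\eta(t_k)<\epsilon/2$.

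For small $\delta$, there are a probability measure $\lambda$ on $\mathcal K_0=\{X\in\mathcal K:|X|\le t_0\}$ and a number $c\ge1$ such that $c\sigma$ is the image of $|J|\lambda$ under $J/|J|$. Moreover $c\to1$ as $\delta\to0$, uniformly in $\sigma$. Choose successively finer finite Borel partitions $\mathcal P_k$ of $\mathcal K_0$, and points $X_S\in S$, such that $|X-X_S|\le t_k$ for $X\in S\in\mathcal P_k$. We start with $\mathcal P_0=\{\mathcal K_0\}$ and $X_{\mathcal K_0}=0$.

At stage $k$, almost all of $\Delta$ will be divided into countably many cubes labeled by elements of $\mathcal P_k$. The cubes labeled $S$ have total volume $\lambda(S)$, and a function $u_k\colon\Delta\to\R^m$ is affine with gradient $X_S$ on each of them. Let $u_0=0$. To pass to the next stage, cut each cube labeled $S$ into slabs with volume fractions $\lambda(S')/\lambda(S)$, where $S'\subset S$ and $S'\in\mathcal P_{k+1}$. Fill each slab with coordinate cubes of side at most $1/4$, labeled $S'$. Let $u_{k+1}$ agree with $u_k$ at the center of each new cube.

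On a new cube of side $\ell$, the difference $u_{k+1}-u_k$ is bounded by $\sqrt d\,\ell t_k/2$, and its extension by zero has $BV$ norm at most $Ct_k\ell^d$. The two graphs over this cube are the images of $\Gamma_{X_S}$ and $\Gamma_{X_{S'}}$ under a homothety that maps $B$ into $B$. So if $R_k$ is the sum of the graphs of the affine pieces of $u_k$, then
$$\F_B(R_{k+1}-R_k)\le\eta(t_k).$$

The $u_k$ converge in $L^\infty$ and in $BV$ norm to a function $u$. Their piecewise gradients converge in $L^\infty$ to the density $\nabla u$ of the absolutely continuous part of $Du$, which therefore has law $\lambda$. A $BV$ function has approximate differential $\nabla u$ almost everywhere, and is Lipschitz on each of countably many sets covering almost all of its domain \cite[Theorems 3.83 and 5.34]{AFP}. Hence
$$R_\infty(\phi)=\int_\Delta\langle\phi(x,u(x)),J(\nabla u(x))\rangle\ud x$$
is rectifiable of multiplicity one, with Gaussian image $c\sigma$. Since $R_k\to R_\infty$ weakly, $\F_B(R_\infty-[\Delta])<\epsilon/2$. Let $R$ be its image under $x\mapsto c^{-1/d}x$. By Lemma~\ref{lem:cont}, $\F_B([c^{-1/d}\Delta]-[\Delta])<\epsilon/2$ for small $\delta$, and the result follows.
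\end{proof}

\begin{lemma}\label{lem:approx}
Let $W$ have constant rank and let $\Omega=(0,1)^n$. Let $\nu$ be a measure on $\G\cap W$, let $0\le g\in L^1(\Omega)$, let $N$ be null, and let $\epsilon>0$. There is a rectifiable current $R$ lying in $\Omega\setminus N$ with
$$\gamma_R=\|g\|_1\nu,\qquad\F^W_\Omega(R-g\,b(\nu))\le\epsilon\|g\|_1|\nu|.$$
It is countably polyhedral if $\nu$ is purely atomic.
\end{lemma}
\begin{proof}
It suffices to obtain the bound with $5\epsilon$, for $\epsilon<1$. The statement is homogeneous, and additive under countable decompositions of $\nu$. By compactness, we may thus assume that $\|g\|_1=1$ and that $\nu$ is a probability measure to which Lemma~\ref{lem:tilt} applies, for some $\Delta$, $\omega$ and $\delta\le\epsilon$. In the atomic case we may assume $\nu=\delta_\omega$.

At a cost of $\epsilon$, replace $g$ by a finite convex combination of functions $\one_q/|q|$, where each $q\Subset\Omega$ is an $n$--cube with a face homothetic to $\Delta$. We may then treat one such function $g$. Fix an open cube $\Omega'$ with $q\Subset\Omega'\Subset\Omega$.

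Divide $q$ into $k^n$ equal cubes of side $\ell$, and let $\Delta_i$ be their central sections parallel to $\Delta$. These fit together into $k^m$ sections of $q$. Hence the currents $S_k=k^{-n}\ell^{-d}\sum_i[\Delta_i]$ have bounded mass and boundary mass, and they converge weakly to $g\omega$. By Lemma~\ref{lem:cont}, $\F^W_{\Omega'}(S_k-g\omega)<\epsilon$ for large $k$.

Replace each $[\Delta_i]$ by the homothetic copy of the current from Lemma~\ref{lem:tilt}. The copies are positively oriented with respect to $\omega$, so the resulting current $R$ has $\gamma_R=\nu$. For large $k$ we have $\F^W_{\Omega'}(R-g\omega)<2\epsilon$. A small generic translation makes $R$ avoid $N$ and changes $g\omega$ by less than $\epsilon$ in $L^1$. Finally, $|b(\nu)-\omega|\le\epsilon$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cycle}]
Let $\Omega=(0,1)^n$, let $w_1,\dots,w_r$ be an orthonormal basis of $W=W_\mu$, and let $a=\max_i\|L_{w_i}\|_\infty$. The positive measures $\nu_i^\pm=(a\pm L_{w_i})\mu$ have barycenters $\pm w_i$.

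Suppose that $s=\sum f_iw_i\in L^1(\Omega;W)$ satisfies $\int s=0$ and $ra\|s\|_1\le t$. Since $\|f_i^+\|_1=\|f_i^-\|_1$, we have
$$\sum_{i,\pm}f_i^\pm\,b(\nu_i^\pm)=s,\qquad\sum_{i,\pm}\|f_i^\pm\|_1\nu_i^\pm=t'\mu,\qquad t'=a\sum_i\|f_i\|_1\le t.$$
Apply Lemma~\ref{lem:approx} to the pairs $(f_i^\pm,\nu_i^\pm)$ and to $((t-t')\one_\Omega,\mu)$, and add the results. We obtain a rectifiable $R$ and a field $s'\in L^1(\Omega;W)$, of arbitrarily small norm, with
$$\gamma_R=t\mu,\qquad\partial R=\partial s-\partial s'.$$
By \eqref{eq:stokes}, $\int s'=\int s-t\,b(\mu)=0$.

Starting from $s_0=0$, we can therefore find $R_k$ and $s_k$, $k\ge1$, with $\gamma_{R_k}=2^{-k}\mu$, $\partial R_k=\partial s_{k-1}-\partial s_k$ and $ra\|s_k\|_1\le2^{-k-1}$. The $R_k$ lie in disjoint sets, so $T=\sum R_k$ is a rectifiable cycle with $\gamma_T=\mu$. If $\mu$ is purely atomic, so are all the measures used.
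\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
Divide $[0,1]^n$ into $i^n$ equal cubes, and put in each a homothetic copy of $T$ multiplied by $i^{d-n}$. Each copy has Gaussian image $i^{-n}\mu$. Their sum $\Sigma_i$ has the required properties.
\end{proof}

\subsection{Constructing fillings and weighted multigraphs}
When $\cC_\mu$ is not a subspace, small errors are no longer enough: the field that remains after each step must take its values in $\cC_\mu$. We arrange this by pinching a slab of parallel planes onto part of a single graph.

\begin{lemma}\label{lem:pinch}
For each $\epsilon\in(0,1)$ there is $\delta>0$ with the following property. Let $\sigma$ be a probability measure on $\G$ concentrated within $\delta$ of $\omega\in\G$, let $\Omega$ be an open cube, and let $N$ be null. There are a rectifiable $R$ lying in $\Omega\setminus N$ and an almost everywhere continuous $s\in L^1(\Omega;\bigwedge^d\R^n)$ such that, with $g=\langle s,\omega\rangle$,
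\begin{enumerate}
\item[(a)] $\partial(R+s)=\partial(\omega\one_\Omega)$;
\item[(b)] $\gamma_R\le2|\Omega|\sigma$ and $\mass R\ge|\Omega|/4$;
\item[(c)] $|s-g\omega|\le\epsilon g$ and $\int g\le|\Omega|$.
\end{enumerate}
If $\sigma=\delta_\omega$, then $R$ can be taken polyhedral.
\end{lemma}
\begin{proof}
Rotate so that $\omega=\omega_0$. Let $Q=(0,1)^d$, and let $X\colon Q\to\R^{m\times d}$ be a Borel map such that $J(X)/|J(X)|$ has law $\sigma$. Then $\|X\|_\infty\le C\delta$. By \cite[Theorem 1]{Alb}, or Lusin's theorem if $d=1$, there is a $C^1$ map whose derivative is bounded by $C\|X\|_\infty$ and equals $X$ outside a set of measure $1/4$. Subtracting a constant and multiplying by a fixed cutoff, we obtain $u\in C^1_c(Q;\R^m)$ and a compact $G\subset Q$ with
$$|G|\ge\tfrac12,\qquad Du=X\text{ on }G,\qquad|Du|\le C\delta.$$
If $\sigma=\delta_\omega$, take $u=0$ and let $G$ be a cube.

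Let $\theta\colon Q\to[0,1]$ be smooth, vanish exactly on $G$, and equal $1$ near $\partial Q$. For $z\in I=(-h,h)^m$, put $u_z=u+\theta z$. Choosing $\delta$ and then $h$ small, we have $|J(Du_z)-\omega|\le\epsilon$. The graph of $u_z$ has the same boundary as $Q\times\{z\}$. So the integral of these graphs over $z\in I$ has the same boundary as $\omega\one_B$, where $B=Q\times I$.

Over $G$, this integral is the rectifiable current $R_0=|I|\,[\operatorname{graph}u|_G]$. It satisfies $\gamma_{R_0}\le2|B|\sigma$ and $\mass R_0\ge|B|/2$. The map $(x,z)\mapsto(x,u_z(x))$ is a diffeomorphism from $(Q\setminus G)\times I$ onto an open set $O$ with null boundary, and its Jacobian is $\theta^m$. Over $Q\setminus G$, the integral is therefore the field that vanishes outside $O$ and is given on $O$ by
\begin{equation}\label{eq:field}
s_0(x,u_z(x))=\theta(x)^{-m}J(Du_z(x)).
\end{equation}
This field is continuous on $O$ and satisfies (c) with $|B|$ in place of $|\Omega|$.

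Choose finitely many homotheties $\psi_i$, of a small common ratio $r$, that map $\overline B\cup\overline O\cup\supp R_0$ into $\Omega$. We can require that the sets $\psi_i(B)$ are disjoint and cover half the volume of $\Omega$. After a small translation, the currents $(\psi_i)_\sharp R_0$ avoid $N$. Take
\[
R=r^m\sum_i(\psi_i)_\sharp R_0,\qquad s=\omega\one_{\Omega\setminus\bigcup_i\psi_i(B)}+\sum_is_0\circ\psi_i^{-1}.\qedhere
\]
\end{proof}

Fix $\mu\ne0$ satisfying \eqref{eq:H}. Then $\cC_\mu$ has nonempty interior, so $W_\mu=\bigwedge^d\R^n$. A \emph{block} is a pair $(\Omega,\nu)$, where $\Omega$ is an open cube and $\nu$ is a measure equivalent to $\mu$. Its \emph{field} is $b(\nu)\one_\Omega$ and its \emph{image} is $|\Omega|\nu$. For a countable family of blocks we add the fields and the images.

We will use the following observation. Let $s$ be integrable and almost everywhere continuous, with $|s-g\omega|\le\epsilon g$ for $g=\langle s,\omega\rangle$. Let $a_l$ be the vertices of a simplex containing $\overline B(0,\epsilon)\subset\bigwedge^d\R^n$, and suppose that $\omega+a_l=b(\nu_l)$ with $\nu_l$ equivalent to $\mu$. Barycentric coordinates give almost everywhere continuous functions $g_l\ge0$ with
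\begin{equation}\label{eq:simplex}
s=\sum_lg_l(\omega+a_l),\qquad\sum_lg_l=g.
\end{equation}
By Lemma~\ref{lem:cubes}, $s$ is the field of a family of blocks in $\{g>0\}$ with image $\sum_l\|g_l\|_1\nu_l$.

\begin{proof}[Proof of Proposition~\ref{prop:block}]
We claim that every block $(\Omega,\nu)$ can be replaced by a rectifiable current $R$ and a family of blocks, all lying in $\Omega$, with the same total boundary and the same total image, and with $\mass R\ge|\Omega||\nu|/64$. The current $R$ can avoid any given null set.

We may assume $|\nu|=1$. By \eqref{eq:H} there is a compact $K\subset\G\cap\inter\cC_\nu$ with $\nu(K)\ge1/2$. By Lemma~\ref{lem:bary}, there are $\tau\in(0,1)$ and $r>0$ with $\tau K+\overline B(0,2r)\subset Z_\nu$. Choose a simplex with vertices $a_l\in B(0,r)$ that contains a ball $\overline B(0,\epsilon)$, $0<\epsilon<1$. Let $\delta\le r$ be given by Lemma~\ref{lem:pinch}.

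Partition $K$ into finitely many Borel sets $K_j$ of diameter less than $\delta$, and discard those of measure zero. If $\mu$ is purely atomic, take $K$ finite and the $K_j$ singletons. Put $c_j=\nu(K_j)$ and $\sigma_j=c_j^{-1}\nu\rstr K_j$, and choose $\omega_j\in K_j$. Then
$$\omega_j+a_l-(1-\tau)b(\sigma_j)=\tau\omega_j+a_l+(1-\tau)(\omega_j-b(\sigma_j))\in Z_\nu.$$
Thus $\omega_j+a_l$ is the barycenter of a measure that is equivalent to $\mu$ and at most $\sigma_j+\nu$.

Apply Lemma~\ref{lem:pinch} to $\sigma_j$ and $\omega_j$, obtaining $R_j$ and $s_j$. By \eqref{eq:simplex}, $s_j$ is the field of a family of blocks with image $\gamma_j\le|\Omega|(\sigma_j+\nu)$. Therefore
$$\kappa:=\frac1{|\Omega|}\sum_jc_j(\gamma_{R_j}+\gamma_j)\le\sum_jc_j(3\sigma_j+\nu)\le4\nu,$$
and $b(\kappa)=\sum c_j\omega_j$ by \eqref{eq:stokes}. Let $R=\frac18\sum c_jR_j$. As new blocks, take $(\Omega,\nu-\kappa/8)$ together with the blocks of each $s_j$, their measures multiplied by $c_j/8$. The total image is $|\Omega|\nu$. The total boundary is that of
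$$\Big(\tfrac18\sum c_j\omega_j+b(\nu-\kappa/8)\Big)\one_\Omega=b(\nu)\one_\Omega,$$
and $\mass R\ge\frac18\cdot\frac12\cdot\frac14|\Omega|$. This proves the claim.

Apply the claim to $(\Omega,\mu)$, then to every new block, and so on. After $k$ rounds the image of the remaining blocks has mass at most $(63/64)^k|\Omega||\mu|$, and this also bounds the $L^1$ norm of their field. The sum $T$ of all the rectifiable currents produced has the required boundary and Gaussian image.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fillings}]
Let $\theta(x)=\prod_{i=1}^dx_i(1-x_i)$, and average the graphs over $D$ of the maps $\theta z$, for $z\in(-h,h)^m$. As in \eqref{eq:field}, the average is an almost everywhere continuous field $s$ with $\partial s=\partial[D]$. It vanishes outside $D\times(-h,h)^m$, and $g=\langle s,\omega_0\rangle$ satisfies $|s-g\omega_0|\le Chg$ and $\int g(x,y)\ud y=1$ for $x\in\inter D$.

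For small $h$, apply \eqref{eq:simplex} with $|a_l|\le C'h$ and $\nu_l=(1+L_{a_l})\mu$, using cubes of diameter at most $h$. Since $\int g=1$ and $\int s=\omega_0$, we have $\sum\|g_l\|_1a_l=0$. The resulting family of blocks therefore has image exactly $\mu$. Replace each block by the current from Proposition~\ref{prop:block}, and let $T_h$ be the sum. Then $\partial T_h=\partial[D]$ and $\gamma_{T_h}=\mu$.

Each summand lies in the cube of its block and has the same image. So, as $h\to0$, every continuous $f$ on $\R^n\times\G$ satisfies
$$\int f(x,\vec T_h)\ud\|T_h\|=\sum_l\iint f\,g_l\ud x\ud\nu_l+o(1)\longrightarrow\int_D\int f\ud\mu\ud\cH^d.$$
Since also $\supp T_h\subset D\times[-h,h]^m$, the $T_h$ spread $\mu$ over $D$.

Suppose that $\supp\mu\subset\G^+$. Then $T_h=J(X)\varrho$ for a positive measure $\varrho$ and a slope field with $|X|\le\Lambda<\infty$. By the constancy theorem, $\varrho$ projects to Lebesgue measure on $D$. By the area formula, its disintegration consists of purely atomic probability measures $\varrho_x$. For $\psi\in C_c^\infty(\inter D)$, $\phi\in C^\infty(\R^m)$ and $e\in\R^d$, testing $\partial T_h$ on $\psi(x)\phi(y)\iota_e(\mathrm dx_1\wedge\dots\wedge\mathrm dx_d)$ gives
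$$\int(\phi\,\partial_e\psi+\psi\,\nabla\phi\cdot Xe)\ud\varrho=0.$$
So $x\mapsto\int\phi\ud\varrho_x$ agrees almost everywhere with a $\Lambda\|\nabla\phi\|_\infty$--Lipschitz function. Kantorovich duality, with a countable dense family of $\phi$, shows that $x\mapsto\varrho_x$ is $\Lambda$--Lipschitz on a set of full measure.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:TV}]
In the first two cases, apply Theorem~\ref{thm:cycles} or \ref{thm:fillings} to $\mu+\epsilon\lambda$, where $\lambda$ is the invariant probability measure on $\G$. In the third, choose $r$ so that $Y=(-r,r)^{m\times d}$ contains the slopes of $\supp\mu$. Let $\lambda$ be the image of $|Y|^{-1}|J(X)|\one_Y\ud X$ under $J/|J|$. Minors have mean zero on $Y$, so $b(\lambda)=\omega_0$. By Lemma~\ref{lem:bary}(c), Theorem~\ref{thm:fillings} applies to $(1-\epsilon)\mu+\epsilon\lambda$. In each case, take a diagonal sequence as $\epsilon\to0$.
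\end{proof}

\subsection{Constructing integral cycles}
Let $K=\supp\mu$. In this subsection $\F_\Omega=\F_\Omega^\Z$ and $\F=\inf_\Omega\F_\Omega$. A \emph{$K$--chain} is a finite sum of convex $d$--polytopes with orientations in $K$; its area is counted without cancellation. For a convex $d$--polytope $\Delta$ with orientation $\omega$, define
$$\Psi(|\Delta|\omega)=\inf\{\F([\Delta]-A):A\text{ is a $K$--chain}\},\qquad\Psi(0)=0.$$
Up to an arbitrarily small area, $\Delta$ can be filled by finitely many disjoint homothetic copies of any parallel polytope. Hence $\Psi$ is well defined and positively homogeneous on simple vectors. It vanishes on $K$, and $0\le\Psi(w)\le|w|$.

Moreover, $\Psi(v_1\wedge\dots\wedge v_d)$ is subadditive in each $v_i$. If the two summands are parallel, this follows from homogeneity and nonnegativity. Otherwise, take the product of a triangle with sides $v_1,v_1',-v_1-v_1'$ and the parallelepiped spanned by $tv_2,\dots,tv_d$. Its boundary consists of the three faces in question and a remainder of area $O(t^{d-2})$. Divide by $t^{d-1}$ and let $t\to\infty$. Subadditivity and the bound $\Psi(w)\le|w|$ also show that $\Psi$ is continuous.

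\begin{lemma}\label{lem:psi}
Under either hypothesis of Theorem~\ref{thm:integral}, $\Psi\equiv0$.
\end{lemma}
\begin{proof}
Under (i), expand each $v_i$ in the given basis.

Assume (ii). The wedge product is a symmetric form of signature $(3,3)$ on $\bigwedge^2\R^4$. Its null vectors are the simple vectors, and two simple vectors with zero wedge product have a common factor. The function $\Psi$ is even, so the closed set $Z=\Psi^{-1}(0)$ is invariant under real scalars, and
\begin{equation}\label{eq:move}
\Psi(w+z)=\Psi(w)\qquad\text{if $w$ is simple, $z\in Z$ and $w\wedge z=0$.}
\end{equation}

We first show that $Z$ contains a two-dimensional subspace. If not, distinct planes in $Z$ are transverse. Write $\R^4=\R^2\times\R^2$ so that three of them are the vertical, horizontal and diagonal planes. Every other plane in $Z$ is then the graph of an invertible matrix $X$. The function $f(x,y)=\Psi((x,0)\wedge(0,y))$ is positive for $x,y\ne0$, and hence comparable to $|x||y|$. By \eqref{eq:move}, $\Psi$ takes the same value on
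$$(x,0)\wedge(0,y),\quad(x,Xx)\wedge(0,y),\quad(x,Xx)\wedge(-X^{-1}y,0),\quad(0,Xx)\wedge(-X^{-1}y,0).$$
Thus $f(x,y)=f(X^{-1}y,Xx)$. This also holds for $X=I$, so $f(x,y)=f(Xx,X^{-1}y)$.

Put $\hat X=|\det X|^{-1/2}X$. The group generated by the pairs $(\hat X,\hat X^{-1})$ preserves $f$. Its elements $(g,g')$ therefore satisfy $\|g\|\|g'\|\le C$, while $\|g'\|\ge1$. So the matrices $\hat X$ generate a bounded group and preserve an inner product. Each $X$ is then a multiple of a rotation or a reflection, and its eigenvalues have equal modulus. Exchanging the roles of the horizontal and diagonal planes gives the same conclusion about the eigenvalues of $I-X$. This excludes reflections. Hence all planes in $Z$ are complex lines for one complex structure, and they span at most four dimensions, contrary to (ii).

Let $\Pi\subset Z$ be a two-dimensional subspace. For $w\in\bigwedge^2\R^4$, let $w^*$ be the functional $a\mapsto a\wedge w$ on $\Pi$. Call a subspace $U\supset\Pi$ \emph{good} if all its simple vectors belong to $Z$. Suppose that $U$ is good, $z\in Z$, and $w\in U+z$ is simple. If $w\wedge z=0$, or if $w^*$ and $z^*$ are independent, there is $a\in\Pi$ with $a\wedge w=0$ and $a\wedge z=w\wedge z$. Then \eqref{eq:move} gives
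\begin{equation}\label{eq:extend}
\Psi(w)=\Psi(w-a)=\Psi(w-a-z)=0.
\end{equation}

Since $Z$ spans, we can choose $z_1,\dots,z_4\in Z$ such that $z_1^*,z_2^*$ are independent and $U_j=\Pi+\operatorname{span}(z_1,\dots,z_j)$ has dimension $j+2$. A simple $w\in\Pi+tz_1$ satisfies $w\wedge tz_1=0$, so $U_1$ is good. The wedge product has signature $(2,2)$ on $U_2$. For $j\ge2$, the simple vectors of $U_j$ outside any given hyperplane of $U_j$ are therefore dense among all its simple vectors. By \eqref{eq:extend}, $U_j$ is good whenever $U_{j-1}$ is good and $z_j^*\ne0$. In particular, $U_2$ is good.

If $z_j^*=0$ for $j=3$ or $4$, take a totally isotropic complement of $\Pi$ in $U_2$. It contains a vector $z'\ne0$ with $z'\wedge z_j=0$. Replace $z_j$ by $z_j+z'\in Z$, which induces a nonzero functional on $\Pi$. Thus $U_3$ and $U_4=\bigwedge^2\R^4$ are good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integral}]
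Let $\Omega=(0,1)^n$. All currents called $R$ or $T$ below have multiplicity one, lie in $\Omega$, and can avoid a given null set. Cutting polytopes into countably many small cubes, applying Lemma~\ref{lem:tilt} to each, and translating each result slightly, we obtain the following statement.
\begin{itemize}
\item[$(*)$] For each $\epsilon>0$ there is $\delta>0$ as follows. Let $A$ be a finite sum of polytopes in $\Omega$ with total area $a$, and let $\sigma$ be a probability measure. If one set of diameter less than $\delta$ carries $\sigma$ and contains the orientations of $A$, there is $R$ with $\gamma_R=a\sigma$ and $\F_\Omega(R-A)\le\epsilon a$.
\end{itemize}

\emph{Step 1: there is $C_\mu$ such that every integer rectifiable $E$ lying in $\Omega$ has the same boundary as some $R$ with $\gamma_R\le C_\mu(\mass E)\mu$.}

By Lemmas~\ref{lem:psi} and \ref{lem:cont} and compactness, there is $\Lambda$ with the following property. For every unit cube $\Delta$ centered at $0$, some $K$--chain $A$ in $B(0,\Lambda)$ of area at most $\Lambda$ satisfies $\F_{B(0,\Lambda)}([\Delta]-A)<1/10$.

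Let $e=\mass E>0$. Polyhedral approximation \cite[4.2.20--4.2.22]{Fed} gives a finite sum $E'$ of cubes compactly contained in $\Omega$, with total area at most $2e$ and $\F_\Omega(E-E')\le e/10$. Subdivide these cubes finely and use the preceding property. We obtain a $K$--chain $A$ in $\Omega$ of area at most $2\Lambda e$ with $\F_\Omega(E-A)\le3e/10$.

Apply $(*)$ with $\epsilon=1/(20\Lambda)$ to each polytope of $A$. Take $\sigma$ to be the normalized restriction of $\mu$ to the ball of radius $\delta/3$ about its orientation. These balls are centered on $\supp\mu$, so their measures are bounded below. We obtain $R$ with $\gamma_R\le Ce\mu$ and $\F_\Omega(E-R)<e/2$, where $C$ depends only on $\mu$. Repeat with the new error and sum the series.

\emph{Step 2: for every centered $\nu$ and $\epsilon>0$, there is a cycle $T$ with $\nu\le\gamma_T\le\nu+\epsilon\mu$.}

By Theorem~\ref{thm:DLY}, there are polyhedral cycles $A_i$ with $\gamma_{A_i}\to\nu$ weakly. The cycles of a finite simplicial complex form a rational subspace, so we may take the coefficients rational. Multiplying $A_i$ by a large common denominator $Q$ and shrinking it by the factor $Q^{-1/d}$ preserves its Gaussian image. We may thus take the $A_i$ integral and supported in $\Omega$.

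Given $\epsilon'>0$, take $\delta$ from $(*)$. Partition $\G$ into finitely many sets $S$ of diameter less than $\delta$ with $\nu(\partial S)=0$. The faces of $A_i$ oriented in $S$, counted with multiplicity, have area $\nu(S)+o(1)$. Add or remove polytopes of area $o(1)$ to make this exactly $\nu(S)$, and apply $(*)$ with $\sigma$ proportional to $\nu\rstr S$. We obtain $R$ with $\gamma_R=\nu$ and $\F_\Omega(R)\le\epsilon'|\nu|+o(1)$. For small $\epsilon'$ and large $i$, Step 1 closes $R$ to the required cycle.

\emph{Step 3: exhaustion.} Put $\mu_0=\mu$. Suppose that $\mu_k$ is centered and $4^{-k}\mu\le\mu_k\le2^{-k}\mu$. Apply Step 2 with $\nu=\mu_k/2$ and $\epsilon=4^{-k-1}$ to get $T_k$. Then $\mu_{k+1}=\mu_k-\gamma_{T_k}$ is centered and satisfies the same bounds with $k+1$ in place of $k$. The $T_k$ lie in disjoint sets, so their sum is a cycle of multiplicity one with Gaussian image $\mu$.
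\end{proof}

\section{The barycenter is not the only obstruction}\label{sec:obstruct}

Cycles with degenerate Gaussian image satisfy an additional linear identity. Its integrand is discontinuous, which explains why weak approximation does not detect it.

\begin{prop}\label{prop:hidden}
Let $d\ge2$, and let $T$ be a rectifiable cycle such that $\beta=\xi\wedge\alpha\ne0$ vanishes on $\supp\gamma_T$. Suppose that $T$ is countably polyhedral or that $\alpha$ is simple. Then, for every $\eta\in(\R^n)^*$,
\begin{equation}\label{eq:hidden}
\int_{\{\omega\,:\,\iota_\xi\omega=0\}}(\eta\wedge\alpha)(\omega)\ud\gamma_T(\omega)=0.
\end{equation}
\end{prop}
\begin{proof}
Write $T=T_0+T_1$, where $T_0$ is the part with tangent plane in $\ker\xi$. We must show that $T_0(\eta\wedge\alpha)=0$.

For $u\in C_c^\infty(\R)$, apply \eqref{eq:stokes} to $\Phi=u(\xi(x))\eta(x)\alpha$. Since $\beta(\vec T)=0$, we get $T(u(\xi(x))\,\eta\wedge\alpha)=0$. Thus $\xi$ pushes the signed measure $(\eta\wedge\alpha)(\vec T)\|T\|$ forward to zero. If $T$ is countably polyhedral, the contribution of $T_0$ to this pushforward is purely atomic and that of $T_1$ is absolutely continuous. Both therefore vanish.

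Now let $\alpha=\xi_2\wedge\dots\wedge\xi_d$, and let $\pi=(\eta,\xi,\xi_2,\dots,\xi_d)\colon\R^n\to\R^{d+1}$, with coordinates $t_0,\dots,t_d$ on the target. The cycle $\pi_\sharp T$ has finite mass and corresponds to a curl-free vector measure $(S_0,\dots,S_d)$. The condition $\beta(\vec T)=0$ gives $S_0=0$. Hence $\partial_0S_i=\partial_iS_0=0$, and finite mass forces $\pi_\sharp T=0$. By the area formula, $\pi_\sharp T_0$ and $\pi_\sharp T_1$ are rectifiable. The first is tangent to $\{t_1=0\}$ almost everywhere and the second almost nowhere, so they are mutually singular. Therefore $\pi_\sharp T_0=0$. Evaluating it on $\mathrm dt_0\wedge\mathrm dt_2\wedge\dots\wedge\mathrm dt_d$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
A covector $\beta$ has a linear factor if and only if $\xi\wedge\beta=0$ for some unit $\xi$. The unit covectors with this property thus form a compact set. A measure $\nu$ is nondegenerate exactly when $\int|\beta(\omega)|\ud\nu$ has a positive minimum on this set, and that is a weakly open condition. So (a) implies (b) by Theorem~\ref{thm:cycles}.

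Conversely, suppose that $\beta=\xi\wedge\alpha\ne0$ vanishes on $\supp\mu$. If $d=2$ or $d=n-1$, then $\beta$ is simple and we choose $\alpha$ simple. Since $\alpha$ is nonzero on $\ker\xi$, there are a $d$--plane $P\subset\ker\xi$ and a covector $\eta$ with $(\eta\wedge\alpha)|_P\ne0$. The space $\bigwedge^{d-1}P$ has dimension $d\ge2$ and consists of simple vectors, so it contains $\omega'\ne0$ with $\alpha(\omega')=0$. Choose $v\in P$ with $v\wedge\omega'\ne0$, and choose $e\notin\ker\xi$. The simple vectors
$$w_1=v\wedge\omega',\qquad w_2=e\wedge\omega',\qquad w_3=-(v+e)\wedge\omega'$$
sum to zero and are annihilated by $\beta$. Only the first represents a plane in $\ker\xi$. Thus $\tau=\sum|w_i|\delta_{w_i/|w_i|}$ is centered and violates \eqref{eq:hidden}.

Applying Carath\'eodory's theorem on the cells of a fine partition, we approximate $\mu$ weakly by centered measures $\mu'$ with finite support in $\supp\mu$. The measure $\mu'+t\tau$ violates \eqref{eq:hidden} for all but at most one $t>0$. By Proposition~\ref{prop:hidden}, it is not the Gaussian image of a countably polyhedral cycle, nor of any rectifiable cycle when $\alpha$ is simple.
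\end{proof}

\begin{remark}\label{rem:support}
Let $2\le d\le n-2$. Let $T$ be the product of the closed triangle with sides $e_2,e_1,-e_1-e_2$ and the boundary of the unit cube spanned by $e_3,\dots,e_{d+2}$. Construct $\tau$ as above from $\xi=\mathrm dx_1$, $\alpha=\mathrm dx_2\wedge\dots\wedge\mathrm dx_d$, $\eta=\mathrm dx_{d+1}$, $v=e_2$, $e=e_1$ and $\omega'=e_3\wedge\dots\wedge e_{d+1}$. Then $\gamma_T$ and $\gamma_T+\tau$ are centered and have the same support. By Proposition~\ref{prop:hidden}, the second is not the Gaussian image of a rectifiable cycle.
\end{remark}

The obstruction for fillings comes from an inequality, which prevents mass from concentrating near one particular plane.

\begin{proof}[Proof of Theorem~\ref{thm:atom}]
Let $X'$ denote the upper left $2\times2$ block of a slope $X$. Choose $\lambda>0$ so large that $Y=X'-\lambda I$ has determinant at least $1$ for all slopes in $\supp\mu$. Let $\omega_*$ be the plane whose slope has $X'=\lambda I$ and all other entries zero. For small $t>0$,
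$$\mu'=(1-tL_{\omega_*})\mu+t\delta_{\omega_*}$$
is a positive measure with barycenter $\omega_0$. On its support we have
\begin{equation}\label{eq:det}
|Y|\le C\det Y.
\end{equation}

Suppose that $T=J(X)\varrho$ is rectifiable, with $\partial T=\partial[D]$ and $\gamma_T=\mu'$. On $\R^d\times\R^m$, put $z=(y_1-\lambda x_1,y_2-\lambda x_2)$ and $x''=(x_3,\dots,x_d)$. Fix $x^0\in\R^d$, $z^0\in\R^2$ and $0<\rho\le r$. Let $\chi(x'')$ and $\phi(z)$ be standard cutoffs for the balls of radii $r$ and $\rho$ about $(x^0)''$ and $z^0$, with $\chi=1$ if $d=2$. Choose $f\in C_c^\infty(\R^2)$ with $f\ge|\nabla\phi|$ and $\int f\le C\rho$.

The form $\chi f\,\mathrm dz_1\wedge\mathrm dz_2\wedge\mathrm dx_3\wedge\dots\wedge\mathrm dx_d$ has a bounded primitive, and its value on $J(X)$ is $\chi f\det Y$. By \eqref{eq:stokes},
\begin{equation}\label{eq:degree}
\int\chi f\det Y\ud\varrho=\int_D\chi(x'')f(-\lambda x_1,-\lambda x_2)\lambda^2\ud x\le Cr^{d-2}\rho.
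\end{equation}
Next choose a smooth $\psi(x_1)$ with $|\psi|\le2r$, $0\le\psi'\le1$, and $\psi'=1$ for $|x_1-x_1^0|<r$. The form $\Phi=\chi\psi\phi\,\mathrm dx_2\wedge\dots\wedge\mathrm dx_d$ satisfies
$$\mathrm d\Phi(J(X))=\chi\psi'\phi+\chi\psi\,\nabla\phi\cdot Ye_1,\qquad|[D](\mathrm d\Phi)|\le Cr^{d-1}\rho.$$
Combining \eqref{eq:stokes}, \eqref{eq:det} and \eqref{eq:degree}, we obtain
$$\varrho\{|x-x^0|<r,\ |z-z^0|<\rho\}\le\int\chi\psi'\phi\ud\varrho\le Cr^{d-1}\rho.$$

Since $\gamma_T$ has an atom at $\omega_*$, there is a point at which $\varrho$ has approximate tangent plane $\omega_*$ with positive multiplicity. Take $x^0,z^0$ to be the values of $x,z$ there, and let $\rho=\epsilon r$. The function $z$ is constant along $\omega_*$. As $r\to0$, the left side divided by $r^d$ therefore has a positive lower limit, bounded below independently of $\epsilon$. The right side divided by $r^d$ is $C\epsilon$. For small $\epsilon$ this is a contradiction.
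\end{proof}

\end{document}
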